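\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notations}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\mathbf{R}}
\newcommand{\dett}{\operatorname{det}}
\newcommand{\Tv}{\operatorname{Tv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Koszul Flattenings and Sierksma's Conjecture]{Koszul Flattenings and Sierksma's Conjecture for Nine Points in Space}
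\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of Tverberg partitions into three parts by the rank of a tensor over $\F$, and we estimate this rank with equivariant Koszul flattenings, following the treatment of the determinant tensor by Han, Ju and Kim. We deduce that any nine points in $\R^3$ have at least eight Tverberg partitions into three parts, which settles Sierksma's conjecture for $d=r=3$. We also prove the conjecture for continuous maps when $d=2$ and $r=3$. Both bounds are sharp.
\end{abstract}

\keywords{Tverberg partition, Sierksma's conjecture, tensor rank, Koszul flattening, determinant}

\subjclass[2020]{Primary 52A35, Secondary 15A69, 55M20}

\maketitle

\section{Introduction}

A \emph{Tverberg partition} of a finite family of points in $\R^d$ is an unordered partition into $r$ parts whose convex hulls share a point. Tverberg \cite{Tve} proved that any $(r-1)(d+1)+1$ points have one. In 1979 Sierksma \cite{Sie} conjectured that they have at least $((r-1)!)^d$. This number is attained by placing $r-1$ points at each vertex of a simplex and one point at its center. The conjecture is often called the Dutch cheese problem. For prime $r$, Tverberg's theorem extends to continuous maps from a simplex to $\R^d$ \cite{BSS}, and one can ask for the same lower bound there, see \cite{VZ, SZ}.

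For prime $r$, Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VZ} obtained the lower bound
\[
\frac{1}{(r-1)!}\left(\frac r2\right)^{(r-1)(d+1)/2},
\]
and Hell \cite{Hel07} extended their method to prime powers. Further bounds for point sets appear in \cite{Hel08} and, for arbitrary $r$, in \cite{BB}. The conjectured value itself has rarely been reached. The cases $r=2$ and $d=1$ are elementary. Hell \cite{Hel08} settled the case of seven points in the plane, and Sober\'on \cite{Sob} recently gave a second proof of it. We know of no other case in which the conjectured bound has been proved.

Our approach comes from lower bounds on tensor rank. Koszul flattenings are due to Landsberg and Ottaviani \cite{LO}, and their recursive version to Hauenstein, Oeding, Ottaviani and Sommese \cite{HOOS}. Han, Ju and Kim \cite{HJK} bounded the rank of the determinant tensor $\dett_n$ by choosing a square recursive Koszul flattening and using its equivariance to prove that it is an isomorphism. We show that a determinant tensor also governs Tverberg partitions into three parts. Each partition supplies two decomposable tensors over $\F$, and a linear combination of these has the form
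\[
T=\pm\dett_2^{\otimes(d+1)}+(1+g+g^2)T',
\]
where $g$ generates a cyclic group of order three and $T'$ is unknown. Because of $T'$, the flattening cannot be chosen in advance, and in characteristic three the modules are not semisimple. Nevertheless, for $d=2$ equivariance forces one of the twenty square flattenings of $T$ to be an isomorphism (Proposition \ref{prop:iso}). Table \ref{table:bounds} shows the consequences.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & 2 & 3 & 4 & 5\\
\hline
Vu\v{c}i\'c-\v{Z}ivaljevi\'c \cite{VZ}, continuous maps & 2 & 3 & 4 & 6\\
Hell's planar theorem \cite{Hel08}, point sets & 4 & - & - & -\\
Theorem \ref{thm:continuous}, continuous maps & 4 & 6 & 9 & 14\\
Theorem \ref{thm:nine}, point sets & - & 8 & - & -\\
\hline
Conjectured value & 4 & 8 & 16 & 32\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Lower bounds on the number of Tverberg partitions into three parts}
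\label{table:bounds}
\end{table}

Our main result is that \emph{any nine points in $\R^3$ have at least eight Tverberg partitions into three parts} (Theorem \ref{thm:nine}). To prove it, we apply the flattening bound after contracting each pair of points. This prevents the partitions from being too similar to one another. On the other hand, a linear relation over $\Z$ forces them to be similar, and the two estimates are incompatible for fewer than eight partitions. On the way we prove the conjectured bound for continuous maps to the plane, and we improve the bound of \cite{VZ} for $r=3$ by the factor $64/27$ in every dimension $d\ge2$ (Theorem \ref{thm:continuous}). We do not reach the conjectured value for $d\ge4$. No proof relies on a computer.

Section \ref{sec:prelim} fixes notation and collects facts about representations in characteristic three. Section \ref{sec:koszul} contains the flattening argument. Section \ref{sec:continuous} attaches a tensor to a continuous map and derives the bounds for such maps. Section \ref{sec:nine} treats nine points in $\R^3$.

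\section{Preliminaries}\label{sec:prelim}

\begin{ntn}
The symbols below keep their meaning in all sections.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $\Delta_{n-1}$ is the standard simplex with vertex set $[n]$;
\item $G=\langle g\rangle$ is the cyclic group of order $3$, and $\nu=1+g+g^2$;
\item $\one=(1,\dots,1)\in\F^n$, and $\Gamma_n=\F^n/\F\one$;
\item a \emph{coordinate line} in $\F^n$ consists of three points that differ in only one coordinate;
\item $x^I=\prod_{i\in I}x_i$ for $I\subseteq[n]$;
\item $\cP_S$ is the $\F$-span of the $x^I$ with $I\subseteq S$, and $\cP_n=\cP_{[n]}$;
\item $\rk(T)$ is the least number of decomposable tensors with sum $T$.
\end{itemize}
\end{ntn}

\subsection{Tverberg Partitions}

From now on all partitions have three parts.

\begin{dfn}[Tverberg partition]
Let $f:\Delta_{n-1}\to\R^d$ be continuous. An unordered partition of $[n]$ into three nonempty sets is a \emph{Tverberg partition of $f$} if the images of the three corresponding faces have a common point. We write $\Tv(f)$ for the number of these partitions.
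\end{dfn}

A family of $n$ points is the same thing as an affine map $f$, and Sierksma's bound reads $\Tv(f)\ge2^d$ for $n=2d+3$. A vector $x\in\F^n$ encodes the partition into the sets $\{i\mid x_i=j\}$, $j\in\F$. A partition into three nonempty sets is encoded by exactly six vectors, which form two classes $p,-p\in\Gamma_n$.

\subsection{Representations in Characteristic Three}

All modules are finite dimensional $\F[G]$-modules. An element in the image of $\nu=(g-1)^2$ is called a \emph{norm}. We use the following standard facts, see \cite{Alp}.
\begin{itemize}
\item Every nonzero module has a nonzero invariant.
\item The tensor product of a free module with any module is free.
\item Every invariant of a free module is a norm.
\item An invariant pairing satisfies $\langle\nu a,b\rangle=\langle a,\nu b\rangle$. In particular, norms pair to zero with invariants.
\end{itemize}

Let $G$ act on $\cP_n=\cP_1^{\otimes n}$ by $(gz)(x)=z(x+\one)$. Direct computation gives
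\begin{equation}\label{eq:norms}
\nu(1)=\nu(x_1)=0,\qquad \nu(x_1x_2)=-1,\qquad \nu(x_1x_2x_3)=-(x_1+x_2+x_3).
\end{equation}

\begin{dfn}[Difference product]
Let $m=\lfloor n/2\rfloor$. A \emph{difference product} in $\cP_n$ is a polynomial $\prod_{k=1}^m(x_{i_k}-x_{j_k}-t_k)$, where the $2m$ indices are distinct and $t_k\in\F$.
\end{dfn}

\begin{lem}\label{lem:tate}
Let $z\in\cP_n$ be a difference product. If $n$ is even, then $\cP_n$ is the direct sum of $\F z$ and a free module. For every $n$, the quotient $\cP_n^G/\nu\cP_n$ is one-dimensional and is spanned by the class of $z$.
\end{lem}
\begin{proof}
We have $\cP_2=\F(x_1-x_2-t)\oplus\langle1,x_1+x_2,x_1x_2\rangle$. The second summand is free, since it has dimension three and $(g-1)^2$ does not vanish on it by \eqref{eq:norms}. Taking tensor products proves both claims for even $n$. If $n$ is odd and $l$ is the index missing from $z$, then $\cP_n$ is the direct sum of $z\cP_{\{l\}}$ and a free module. The invariants of $z\cP_{\{l\}}$ are the multiples of $z$, and its only norm is zero.
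\end{proof}

\section{Recursive Koszul Flattenings over $\F$}\label{sec:koszul}

Let $V=\cP_1^*$, with basis $e_0,e_1$ dual to $1,x_1$. We regard $T\in V^{\otimes n}$ as a linear functional on $\cP_n$ and write $t_I=T(x^I)$. The group $G$ acts on $V$ with determinant one, so it fixes
\[
\dett_2=e_0\otimes e_1-e_1\otimes e_0 .
\]

\begin{dfn}[Recursive Koszul flattening, cf.\ \cite{HOOS,HJK}]
For $S\subseteq[n]$, put $p_i=1$ if $i\in S$ and $p_i=0$ otherwise. Define
\[
K_S(v_1\otimes\dots\otimes v_n)=\bigotimes_{i=1}^n(v_i\wedge\,\cdot\,):\ \bigotimes_{i=1}^n\Lambda^{p_i}V\longrightarrow\bigotimes_{i=1}^n\Lambda^{p_i+1}V,
\]
and extend $K_S$ linearly to $V^{\otimes n}$.
\end{dfn}

Since $\dim V=2$, each map $v_i\wedge\,\cdot\,$ has rank at most one. Hence
\begin{equation}\label{eq:rankmethod}
\rank K_S(T)\le\rk(T).
\end{equation}
In this dimension Koszul flattenings agree with classical flattenings. Indeed, up to signs and the order of rows and columns, $K_S(T)$ is the matrix of the pairing
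\begin{equation}\label{eq:pairing}
\cP_S\times\cP_{S^c}\to\F,\qquad(u,v)\mapsto T(uv).
\end{equation}

\begin{ex}
For $T=\dett_2^{\otimes3}$, the $8\times8$ matrix $K_{\{1,3,5\}}(T)$ is invertible, while $K_{\{1,2,3\}}(T)$ has rank $2$. Permuting the factors shows that no single $S$ works for all tensors in the next proposition.
\end{ex}

\begin{pro}\label{prop:iso}
Let $T\in V^{\otimes6}$ be $G$-invariant and nonzero on some difference product. Then $K_S(T)$ is an isomorphism for some $S\subseteq[6]$ with $|S|=3$. In particular, $\rk(T)\ge8$.
\end{pro}
\begin{proof}
As $T$ is invariant, it vanishes on norms. By Lemma \ref{lem:tate}, it is nonzero on every difference product.

We first record some relations among the coordinates. The identity $T(gx^J)=T(x^J)$ says that $\sum_{I\subsetneq J}t_I=0$. For $|J|=1$ this gives $t_\emptyset=0$. For $|J|=2$ it gives $t_i+t_j=0$ for all $i\ne j$, so all $t_i$ vanish. For $|J|=3$ it gives $t_{ij}+t_{ik}+t_{jk}=0$. Adding the relations for $ijk$ and $ijl$ and subtracting those for $ikl$ and $jkl$, we get $t_{ij}=t_{kl}$ for disjoint pairs. Any two pairs in $[6]$ are both disjoint from some third pair, so all $t_{ij}$ have a common value $\alpha$. Finally, the sum of the six relations with $|J|=5$ is $2\sum_{|I|=4}t_I+3\sum_{|I|=3}t_I+60\alpha=0$, whence
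\begin{equation}\label{eq:sumfour}
\sum_{|I|=4}t_I=0 .
\end{equation}

Next, for $|S|=3$ put
\[
D_S=\alpha\sum_{i\in S}t_{S^c\cup\{i\}}-t_St_{S^c}.
\]
We claim that $K_S(T)$ is an isomorphism if $D_S\ne0$. We may assume $S=\{1,2,3\}$. The left kernel $L\subseteq\cP_S$ of \eqref{eq:pairing} is a submodule, so it suffices to show that $L$ has no nonzero invariant. By the proof of Lemma \ref{lem:tate}, $\cP_S$ is the sum of a copy of $\cP_1$ and a free module of rank two. Its invariants therefore have the basis $1$, $\sigma=x_1+x_2+x_3$, $x_1-x_2$. Suppose that $a_0+a_1\sigma+a_2(x_1-x_2)\in L$.

Let $v=(x_4-x_5)x_6$. Then $\nu v=0$, while $1$ and $\sigma$ are norms in $\cP_S$ by \eqref{eq:norms}. Thus $T(v)=T(\sigma v)=0$. Put $w=(x_1-x_2)(x_4-x_5)$. The tensor $T$ vanishes on
\[
w=-\nu(wx_3x_6)\quad\text{and}\quad w(x_3+x_6+1)=(g-1)(wx_3x_6),
\]
so $T(wx_3)=-T(wx_6)$. It follows that
\[
T\big((x_1-x_2)v\big)=T(wx_6)=T\big(w(x_3-x_6)\big)\ne0,
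\]
and pairing with $v$ gives $a_2=0$. By \eqref{eq:norms} we also have
\[
T(\sigma x_4x_5)=-T\big(\nu(x_1x_2x_3)\,x_4x_5\big)=-T\big(x_1x_2x_3\,\nu(x_4x_5)\big)=t_S .
\]
So the matrix of the pairing between $1,\sigma$ and $x_4x_5,\,x_4x_5x_6$ is
\[
\begin{pmatrix}\alpha&t_{S^c}\\ t_S&\sum_{i\in S}t_{S^c\cup\{i\}}\end{pmatrix}.
\]
Its determinant is $D_S$. If $D_S\neq0$, then $a_0=a_1=0$, and the claim follows.

It remains to see that some $D_S$ is nonzero. Let $B$ be the invariant bilinear form on $V^{\otimes6}$ obtained by applying $V\otimes V\to\Lambda^2V\cong\F$ in each factor. Using $t_\emptyset=t_i=0$, $t_{ij}=\alpha$ and \eqref{eq:sumfour}, we find
\begin{equation}\label{eq:sumD}
B(T,T)=\sum_{I\subseteq[6]}(-1)^{|I|}t_It_{I^c}=-\sum_{|S|=3}t_St_{S^c}=\sum_{|S|=3}D_S .
\end{equation}
The modules $V$ and $\cP_1$ are isomorphic, and an isomorphism carries $\dett_2$ to a nonzero multiple of $x_1-x_2$. Lemma \ref{lem:tate} therefore gives
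\[
T=a\,\dett_2^{\otimes3}+\nu T'
\]
for some $a\in\F$ and $T'\in V^{\otimes6}$. Here $a\ne0$, because $\nu T'$ vanishes on invariant polynomials. Norms are $B$-orthogonal to invariants, and $\dett_2$ pairs with itself to $2$. Hence $B(T,T)=2^3a^2\ne0$, and \eqref{eq:sumD} completes the proof.
\end{proof}

\section{Continuous Maps}\label{sec:continuous}

In this section $n=2m+1$ is odd. We identify functions on $\Gamma_n$ with functions on $\F^n$ that are invariant under $x\mapsto x+\one$.

\begin{dfn}[Essential function]
For $c:\Gamma_n\to\F$ and $z\in\cP_n^G$, put
\[
\lambda_c(z)=\sum_{p\in\Gamma_n}c(p)z(p).
\]
We call $c$ \emph{essential} if $\lambda_c$ vanishes on $\nu\cP_n$ but not on all of $\cP_n^G$.
\end{dfn}

By Lemma \ref{lem:tate}, if $c$ is essential then $\lambda_c$ is nonzero on every difference product. The next lemma is an algebraic form of the use of hexagons in \cite{VZ}.

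\begin{lem}\label{lem:contraction}
Let $c:\Gamma_n\to\F$ be essential, let $i\ne j$, and let $t\in\F$. Then there is an essential function $c':\Gamma_{n-2}\to\F$ with
\[
|\supp c'|\le|\{p\in\supp c\mid p_i-p_j\ne t\}| .
\]
\end{lem}
\begin{proof}
Let $\pi:\Gamma_n\to\Gamma_{n-2}$ forget the coordinates $i$ and $j$, and put
\[
c'(p')=\sum_{\pi(p)=p'}c(p)(p_i-p_j-t).
\]
The bound on the support is clear, and $\lambda_{c'}(z)=\lambda_c\big((x_i-x_j-t)z\big)$. Multiplication by the invariant $x_i-x_j-t$ sends norms to norms and difference products to difference products. So $c'$ is essential.
\end{proof}

\begin{lem}\label{lem:support}
If $m\ge3$ and $c:\Gamma_{2m+1}\to\F$ is essential, then $|\supp c|\ge8\,(3/2)^{m-3}$.
\end{lem}
\begin{proof}
Let $m=3$. Represent each class of $\Gamma_7$ by the vector with last coordinate $0$, and put
\[
T=\sum_{x\in\F^6}c(x,0)\,(e_0+x_1e_1)\otimes\dots\otimes(e_0+x_6e_1).
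\]
Then $\rk(T)\le|\supp c|$, and $T(u)=\sum_xc(x,0)u(x)$ for $u\in\cP_6$. The restriction of $\nu(ux_7)$ to $x_7=0$ is $gu-g^2u$. Thus $T(gu)=T(g^2u)$ for all $u$, and $T$ is invariant. On difference products in $\cP_6$ it agrees with $\lambda_c$, so it is nonzero on them. Proposition \ref{prop:iso} gives $|\supp c|\ge8$.

For $m>3$, apply Lemma \ref{lem:contraction} to one pair $i,j$ and all three values of $t$. Each point of $\supp c$ is counted exactly twice, so $2\,|\supp c|\ge3\cdot8\,(3/2)^{m-4}$ by induction.
\end{proof}

We now produce an essential function from a continuous map $f:\Delta_{n-1}\to\R^d$, where $m=d+1$. It is the usual obstruction cochain on the deleted join, see \cite{VZ, Mat}, with the test map written in the form of Sarkaria \cite{Sar}.

Let $X$ be the join of $n$ copies of the discrete set $\F$. Its facets are the $2m$-simplices $\tau_x$ with ordered vertices $(1,x_1),\dots,(n,x_n)$, for $x\in\F^n$. The group $G$ acts freely on $X$ by $(i,j)\mapsto(i,j+1)$. For $\mu\in\R_{\ge0}^n$ with coordinate sum $|\mu|$, put
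\[
\hat f(\mu)=|\mu|\cdot\big(1,f(\mu/|\mu|)\big)\in\R^m,\qquad\hat f(0)=0 .
\]
If a point of $\tau_x$ has barycentric coordinates $\mu$, let $\mu^{(j)}$ be obtained from $\mu$ by setting to zero the coordinates with $x_i\ne j$. With $\omega=e^{2\pi\sqrt{-1}/3}$, the formula
\[
\Phi(\mu,x)=\sum_{j\in\F}\omega^j\hat f(\mu^{(j)})
\]
defines a continuous map $\Phi:X\to\mathbb C^m$. It is equivariant when $g$ acts on $\mathbb C^m$ by $\omega$. It vanishes exactly where the three real vectors $\hat f(\mu^{(j)})$ coincide. Hence $\Phi$ has a zero on $\tau_x$ if and only if $x$ encodes a Tverberg partition.

Choose an equivariant map $\Psi:X\to\mathbb C^m$ that has no zero on the $(2m-1)$-skeleton, and no zero on any facet on which $\Phi$ has none. A sufficiently close equivariant piecewise linear approximation of $\Phi$ in general position will do, since the action on $X$ is free and $2m-1<\dim_\R\mathbb C^m$. Define
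\begin{equation}\label{eq:cochain}
c(x)=\deg\big(\Psi/\|\Psi\|:\partial\tau_x\to S^{2m-1}\big)\in\Z .
\end{equation}
Multiplication by $\omega$ preserves orientation, so $c(x+\one)=c(x)$. If $c(x)\ne0$, then $x$ encodes a Tverberg partition.

\begin{dfn}[Balanced function]
A function $c:\Gamma_n\to\Z$ is \emph{balanced} if $\sum_{x\in\F^n}c(x)z(x)=0$ for every $z:\F^n\to\Z$ whose sum over each coordinate line is zero.
\end{dfn}

\begin{lem}\label{lem:obstruction}
The function \eqref{eq:cochain} is balanced, and its reduction modulo $3$ is essential.
\end{lem}
\begin{proof}
A $(2m-1)$-face of $X$ lies in three facets. They are indexed by a coordinate line, and the face has the same sign in their three boundaries. So if $z$ has zero sums over coordinate lines, then $\sum_xz(x)\,\partial\tau_x=0$. Taking degrees shows that $c$ is balanced.

The functions $1$ and $x_1$ on $\F$ lift to the integer functions with values $(1,1,-2)$ and $\chi=(0,1,-1)$, both of sum zero. Taking products, we see that $\sum_{x\in\F^n}c(x)z(x)=0$ in $\F$ for all $z\in\cP_n$. This sum is $\lambda_c(\nu z)$.

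Let $\Sigma\subset X$ be the union of the faces with vertices $(1,x_1),\dots,(2m,x_{2m})$ such that $x_{2k-1}\ne x_{2k}$ for all $k\in[m]$. It is a join of $m$ hexagons, each of which is rotated by $G$, so it is equivariantly homeomorphic to $S^{2m-1}\subset\mathbb C^m$. The cycle
\[
\sum_{x\in\F^{2m}}\ \prod_{k=1}^m\chi(x_{2k-1}-x_{2k})\ \partial\tau_{(x,0)}
\]
has coefficient $\pm1$ on each facet of $\Sigma$, and all other faces cancel. It is therefore a fundamental cycle of $\Sigma$. Consequently $\lambda_c\big(\prod_k(x_{2k-1}-x_{2k})\big)$ is, up to sign and modulo $3$, the degree of an equivariant map $S^{2m-1}\to S^{2m-1}$. An equivariant self-map of a sphere with a free action of $\Z/3$ has degree congruent to $1$ modulo $3$, see \cite{Dol}. Hence $\lambda_c\ne0$.
\end{proof}

\begin{thm}\label{thm:continuous}
For $d\ge2$, every continuous map $f:\Delta_{2d+2}\to\R^d$ satisfies
\[
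\Tv(f)\ge4\,(3/2)^{d-2}.
\]
In particular, every continuous map $\Delta_6\to\R^2$ has at least four Tverberg partitions.
\end{thm}
\begin{proof}
Each Tverberg partition accounts for two classes in $\Gamma_n$, so $|\supp c|\le2\Tv(f)$. Apply Lemmas \ref{lem:obstruction} and \ref{lem:support} with $m=d+1$.
\end{proof}

\section{Nine Points in Space}\label{sec:nine}

For $d=3$, Theorem \ref{thm:continuous} gives six partitions. To find the remaining two, we use the flattening bound for all $36$ pairs of points at once, and we keep the integer values of $c$.

\begin{dfn}[Admissible function]
A function $c:\Gamma_9\to\Z$ is \emph{admissible} if it is balanced, its reduction modulo $3$ is essential, and $c(-p)=c(p)$ for all $p$. Its \emph{weight} is $\sum_{p\in\Gamma_9}|c(p)|$.
\end{dfn}

\begin{lem}\label{lem:affine}
For every affine map $f:\Delta_8\to\R^3$, there is an admissible function of weight at most $2\Tv(f)$.
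\end{lem}
\begin{proof}
By compactness, a small perturbation of the nine points creates no new Tverberg partition. So we may assume that they are generic. Let $v_1,\dots,v_9\in\R^4$ be the points with a first coordinate $1$ added. Then $\Phi$ is affine on each facet and sends the vertex $(i,j)$ to $\omega^jv_i$.

A zero of $\Phi$ on the $7$-skeleton would give a nonzero vector in the linear spans of three disjoint subfamilies of the $v_i$, of sizes $k_0,k_1,k_2$ with $k_0+k_1+k_2\le8$. These spans are generic subspaces of $\R^4$ whose codimensions add up to at least $12-8=4$, so they meet only in the origin. We may therefore take $\Psi=\Phi$.

If $\Phi$ has a zero on $\tau_x$, then it is injective on $\tau_x$, since otherwise its zero set would reach $\partial\tau_x$. Thus $c(x)=\pm1$ when $x$ encodes a Tverberg partition, and $c(x)=0$ otherwise. Replacing $x$ by $-x$ conjugates $\Phi$, and conjugation preserves the orientation of $\mathbb C^4$. So $c(-x)=c(x)$, and $c$ is admissible by Lemma \ref{lem:obstruction}.
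\end{proof}

For $x\in\F^9$, let $n_j$ be the number of coordinates equal to $j$. The \emph{type} of $x$ is the list of $n_0,n_1,n_2$ in decreasing order. Put
\[
h(x)=-\sum_{j\in\F}(-2)^{n_j},\qquad q(x)=\sum_{j\in\F}\binom{n_j}{2}.
\]
The type, $h$ and $q$ depend only on the class of $x$ in $\Gamma_9$. The number $q(x)$ counts the pairs $i<j$ with $x_i=x_j$.

\begin{lem}\label{lem:table}
For $x\in\Gamma_9$, the following hold:
\begin{itemize}
\item[(i)] $q(x)\ge9$;
\item[(ii)] $9q(x)+h(x)\ge78$, unless $x$ has type $(8,1,0)$;
\item[(iii)] $9q(x)-h(x)\ge57$, unless $x=0$.
\end{itemize}
\end{lem}
\begin{proof}
There are twelve types, with the following values.
\[
\begin{array}{c|r|r|r|r}
\text{type}&h&q&9q+h&9q-h\\ \hline
(9,0,0)&510&36&834&-186\\
(8,1,0)&-255&28&-3&507\\
(7,2,0)&123&22&321&75\\
(7,1,1)&132&21&321&57\\
(6,3,0)&-57&18&105&219\\
(6,2,1)&-66&16&78&210\\
(5,4,0)&15&16&159&129\\
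(5,3,1)&42&13&159&75\\
(5,2,2)&24&12&132&84\\
(4,4,1)&-30&12&78&138\\
(4,3,2)&-12&10&78&102\\
(3,3,3)&24&9&105&57
\end{array}
\]
The three statements can be read off from the last three columns.
\end{proof}

The next proof compares two estimates of a distance distribution, in the manner of Delsarte \cite{Del}. The passage to a cochain of least weight is familiar from the study of cosystoles, see for instance \cite{KKL}.

\begin{pro}\label{prop:weight}
Every admissible function has weight at least $15$.
\end{pro}
\begin{proof}
Let $c$ be admissible of least weight $s$, and suppose that $s\le14$. List the points of $\supp c$ as $p^1,\dots,p^s$, repeating each point $p$ exactly $|c(p)|$ times. Let $\varepsilon_a$ be the sign of $c(p^a)$, and put
\[
Q=\sum_{a\ne b}q(p^a-p^b),
\]
where the sum is over ordered pairs. We bound $Q$ from both sides.

We first show that $p^a-p^b$ does not have type $(8,1,0)$ when $\varepsilon_a=\varepsilon_b$. Otherwise $p^a$ and $p^b$ are two of the three points of the image $\ell\subset\Gamma_9$ of a coordinate line. The indicator function $1_\ell$ is balanced, because the preimage of $\ell$ is a disjoint union of three coordinate lines. Moreover $\lambda_{1_\ell}=0$, because every element of $\cP_9$ has sum zero over a coordinate line. The same holds for $-\ell$, which is either equal to $\ell$ or disjoint from it. So $c-\varepsilon_a1_{\ell\cup(-\ell)}$ is admissible. On each of the lines involved, two absolute values drop by one and the third grows by at most one. This contradicts the minimality of $s$.

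For $y\in\F^9$, the function $x\mapsto(-2)^{|\{i\,\mid\,x_i=y_i\}|}$ has sum zero over each coordinate line. Its sum over the three representatives of a class $p$ is $-h(p-y)$. Since $c$ is balanced, $\sum_a\varepsilon_ah(p^a-y)=0$ for all $y$. Take $y=p^b$, multiply by $\varepsilon_b$, and sum over $b$. As $h(0)=510$, this gives
\[
\sum_{a\ne b}\varepsilon_a\varepsilon_b\,h(p^a-p^b)=-510\,s .
\]
Points of opposite sign are distinct, and they form at most $s^2/2$ ordered pairs. Lemma \ref{lem:table} and the previous paragraph now give
\begin{equation}\label{eq:lower}
9Q-510\,s=\sum_{a\ne b}\big(9q+\varepsilon_a\varepsilon_bh\big)(p^a-p^b)\ \ge\ 78\,s(s-1)-21\cdot\frac{s^2}{2}.
\end{equation}

For the upper bound, fix $i<j$. Let $u_{ij}$ be the number of indices $a$ with $p^a_i-p^a_j=0$, and let $w_{ij}$ be the number with $p^a_i-p^a_j=1$. Since $c(-p)=c(p)$, the difference $-1$ also occurs $w_{ij}$ times. By Lemma \ref{lem:contraction} and the case $m=3$ of Lemma \ref{lem:support}, each value of the difference is avoided by at least eight of the points. Thus
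\begin{equation}\label{eq:pairs}
u_{ij}+2w_{ij}=s,\qquad u_{ij}\le s-8,\qquad w_{ij}\le s-8 .
\end{equation}
In particular $s\ge12$. Double counting and Lemma \ref{lem:table}(i) give
\begin{equation}\label{eq:count}
Q+36\,s=\sum_{i<j}\big(u_{ij}^2+2w_{ij}^2\big),\qquad\sum_{i<j}u_{ij}=\sum_aq(p^a)\ge9s .
\end{equation}

Suppose $s=12$. Then \eqref{eq:pairs} forces $(u_{ij},w_{ij})=(4,4)$, so $Q=36\cdot48-36\cdot12=1296$. But \eqref{eq:lower} gives $Q\ge1656$.

Suppose $s=13$. Then $(u_{ij},w_{ij})$ is $(3,5)$ or $(5,4)$, so $Q\le36\cdot59-36\cdot13=1656$. But \eqref{eq:lower} gives $Q>1891$.

Suppose $s=14$. Then $(u_{ij},w_{ij})$ is $(2,6)$, $(4,5)$ or $(6,4)$, and $u_{ij}^2+2w_{ij}^2$ is $76$, $66$ or $68$, respectively. In each case it is at most $80-2u_{ij}$. By \eqref{eq:count},
\[
Q\le36\cdot80-2\cdot126-36\cdot14=2124 .
\]
But \eqref{eq:lower} gives $9Q\ge7140+14196-2058=19278$, that is, $Q\ge2142$. All three cases are impossible.
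\end{proof}

\begin{thm}\label{thm:nine}
Any nine points in $\R^3$ have at least eight Tverberg partitions into three parts. Thus Sierksma's conjecture holds for $d=r=3$.
\end{thm}
\begin{proof}
Let $f$ be the corresponding affine map. Lemma \ref{lem:affine} and Proposition \ref{prop:weight} give $2\Tv(f)\ge15$.
\end{proof}

Sierksma's configuration from the introduction has exactly $2^d$ Tverberg partitions into three parts. So Theorem \ref{thm:nine} and the planar case of Theorem \ref{thm:continuous} are sharp.

\begin{rem}
For a continuous map, a single partition may carry a large value of $|c|$, and the weight is then no longer bounded by $2\Tv(f)$. For this reason our bound for continuous maps $\Delta_8\to\R^3$ remains six.
\end{rem}

The tensor in the proof of Lemma \ref{lem:support} can be formed for every $m$. A positive answer to the following question would therefore prove Sierksma's conjecture for three parts in all dimensions, even for continuous maps. Proposition \ref{prop:iso} is the case $m=3$.

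\begin{question}
Does $\rk\big(\dett_2^{\otimes m}+\nu T'\big)\ge2^m$ hold for every $m$ and every $T'\in V^{\otimes2m}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alp} J. L. Alperin, \emph{Local Representation Theory}, Cambridge University Press, 1986.

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman and A. Sz\H{u}cs, On a topological generalization of a theorem of Tverberg, \emph{J. London Math. Soc. (2)} 23 (1981), 158--164.

\bibitem{BB} M. Blagojevi\'c and P. V. M. Blagojevi\'c, The number of Tverberg partitions beyond prime powers, arXiv:2610.32086, 2026.

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{Dol} A. Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} 19 (1983), 65--69.

\bibitem{HJK} J. I. Han, J.-H. Ju and Y. Kim, Recursive Koszul flattenings of determinant and permanent tensors, arXiv preprint, March 2025.

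\bibitem{HOOS} J. D. Hauenstein, L. Oeding, G. Ottaviani and A. J. Sommese, Homotopy techniques for tensor decomposition and perfect identifiability, \emph{J. Reine Angew. Math.} 753 (2019), 1--22.

\bibitem{Hel07} S. Hell, On the number of Tverberg partitions in the prime power case, \emph{European J. Combin.} 28 (2007), 347--355.

\bibitem{Hel08} S. Hell, Tverberg's theorem with constraints, \emph{J. Combin. Theory Ser. A} 115 (2008), 1402--1416.

\bibitem{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, Isoperimetric inequalities for Ramanujan complexes and topological expanders, \emph{Geom. Funct. Anal.} 26 (2016), 250--287.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, New lower bounds for the border rank of matrix multiplication, \emph{Theory Comput.} 11 (2015), 285--298.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Sar} K. S. Sarkaria, Tverberg's theorem via number fields, \emph{Israel J. Math.} 79 (1992), 317--320.

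\bibitem{SZ} T. Sch\"oneborn and G. M. Ziegler, The topological Tverberg theorem and winding numbers, \emph{J. Combin. Theory Ser. A} 112 (2005), 82--104.

\bibitem{Sie} G. Sierksma, Convexity without linearity; the Dutch cheese problem, mimeographed notes, University of Groningen, 1979.

\bibitem{Sob} P. Sober\'on, An elementary proof of Sierksma's conjecture for seven points in the plane, arXiv:2604.18485, 2026.

\bibitem{Tve} H. Tverberg, A generalization of Radon's theorem, \emph{J. London Math. Soc.} 41 (1966), 123--128.

\bibitem{VZ} A. Vu\v{c}i\'c and R. T. \v{Z}ivaljevi\'c, Note on a conjecture of Sierksma, \emph{Discrete Comput. Geom.} 9 (1993), 339--349.

\end{thebibliography}

\end{document}
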